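\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide,parskip,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eu}{\mathfrak{eu}}

\title{The isomorphism problem for\\ algebraic and smooth crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the crossed product of a minimal dynamical system
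  remembers the system, provided one does not complete it to a
  \(C^*\)-algebra. In characteristic zero, two Cantor minimal systems
  have isomorphic algebraic crossed products exactly when they are flip
  conjugate. We prove the analogous statement for finitely supported
  smooth crossed products of all minimal diffeomorphisms. For rapidly
  decreasing crossed products, we solve Phillips's isomorphism problem
  in dimension at least two, unless both diffeomorphisms are Liouville.
  The proofs recover the grading of a crossed product from its first
  Hochschild cohomology.
\end{abstract}

\section{Introduction}

\subsection{Crossed products}

Let \(X\) be an infinite compact metric space and let \(h\) be a
homeomorphism of \(X\) which is {\em minimal}, meaning that every orbit
is dense. Given an \(h\)-invariant algebra \(\OO(X)\) of functions on
\(X\), the {\em crossed product} consists of sums
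\[a=\sum_{n\in\Z}a_nt^n,\qquad a_n\in\OO(X),\]
multiplied using the rule \(tft^{-1}=f\circ h^{-1}\). There are several
versions, according to which functions and which sums we allow. None of
them changes if we replace \(h\) by a {\em flip conjugate} map, that is
one conjugate to \(h\) or to \(h^{-1}\). Are there any other
coincidences?

For \(C^*\)-algebras there are many. Giordano, Putnam and Skau
\cite{GPS} prove that the \(C^*\)-crossed product of a Cantor minimal
system sees precisely its strong orbit equivalence class, and Boyle and
Handelman \cite{BH} show that one such class contains systems of every
entropy. Phillips \cite{Phillips2} gives minimal diffeomorphisms of
manifolds of different dimensions with the same \(C^*\)-algebra.

One can recover the dynamics by remembering more than the algebra. An
isomorphism which respects the {\em diagonal} \(\OO(X)\) forces flip
conjugacy; see \cite{GPS} for \(C^*\)-algebras, and \cite{ABHS,Steinberg}
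for the reconstruction of a groupoid from an algebraic crossed product
and its diagonal. In the parallel world of Leavitt path algebras, Bilich
and Dor-On \cite{BD} recently recovered a shift of finite type from the
algebra together with its grading. In this paper we remember neither the
diagonal nor the grading.

\subsection{Cantor minimal systems}

Let \(X\) be a Cantor set and \(\kk\) a field. We write \(A_\kk(X)\) for
the crossed product formed with locally constant \(\kk\)-valued functions
and finite sums. This is the Steinberg algebra of the system; for
subshifts it is one of the finitely generated simple algebras studied by
Nekrashevych \cite{Nek}. Two Cantor minimal systems are {\em Kakutani
equivalent} if both are conjugate to first return maps on clopen subsets
of a third.

\begin{thm}\label{thm:cantor}
  Let \((X,h)\) and \((Y,h')\) be Cantor minimal systems and let \(\kk\)
  be a field of characteristic zero.
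  \begin{enumerate}
  \item[(a)] The rings \(A_\kk(X)\) and \(A_\kk(Y)\) are isomorphic if
    and only if \(h\) and \(h'\) are flip conjugate.
  \item[(b)] They are Morita equivalent if and only if \(h\) is Kakutani
    equivalent to \(h'\) or to \(h'^{-1}\).
  \end{enumerate}
\end{thm}

\begin{exm}
  The topological entropy of \(h\) is therefore an invariant of the ring
  \(A_\kk(X)\). Applying this to the systems of \cite{BH}, we find a
  continuum of pairwise nonisomorphic algebras \(A_\C(X)\), all of which
  have the same \(C^*\)-completion as the dyadic odometer.
\end{exm}

\subsection{Minimal diffeomorphisms}

Now let \(h\) be a minimal diffeomorphism of a closed manifold \(X\) of
positive dimension, and take \(\OO(X)=C^\infty(X,\C)\). Finite sums give
the convolution algebra \(C_c^\infty(X\rtimes\Z)\).

\begin{thm}\label{thm:finite}
  Let \((X,h)\) and \((Y,h')\) be minimal diffeomorphisms. The
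  \(\C\)-algebras \(C_c^\infty(X\rtimes\Z)\) and
  \(C_c^\infty(Y\rtimes\Z)\) are isomorphic if and only if \(h\) and
  \(h'\) are smoothly flip conjugate.
\end{thm}

We say that \(h\) is {\em tempered} if, for every \(r\), the operator norm
of \(f\mapsto f\circ h^n\) on \(C^r(X)\) grows at most polynomially in
\(|n|\). In this case the series for which every \(\|a_n\|_{C^r}\) is
rapidly decreasing in \(n\) form a Fr\'echet \(*\)-algebra \(S(X)\), with
\(f^*=\bar f\) and \(t^*=t^{-1}\). This is the {\em smooth crossed
product}. Phillips \cite{Phillips1} raised the isomorphism problem for
these algebras: does \(S(X)\) determine \(h\) up to smooth flip
conjugacy?

The closest earlier results known to us are those of Elliott and Li
\cite{ElliottLi} on smooth noncommutative tori, which include the crossed
products of rotations, and of Liu \cite{Liu}, who separates some smooth
crossed products by their cyclic cohomology. We give a positive answer
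except when the iterates of both maps come extremely close to the
identity.

\begin{definition}\label{dfn:liouville}
  Given a smooth embedding \(\iota\colon X\to\R^M\), set
  \(F_n=\iota\circ h^{-n}-\iota\). We call \(h\) {\em non-Liouville} if,
  for some \(\iota\) and some \(\epsilon,\tau>0\),
  \[|F_n(x)|+|d_xF_n|\geq\epsilon|n|^{-\tau}\qquad
    \mbox{for all }x\in X\mbox{ and }n\neq0.\]
\end{definition}

\begin{thm}\label{thm:schwartz}
  Let \((X,h)\) and \((Y,h')\) be tempered minimal diffeomorphisms.
  Suppose that \(\dim X\geq2\) and that \(h\) is non-Liouville. Then
  \(S(X)\) and \(S(Y)\) are isomorphic as Fr\'echet \(*\)-algebras if and
  only if \(h\) and \(h'\) are smoothly flip conjugate.
\end{thm}

\begin{exm}\label{exm:furstenberg}
  Fix an irrational \(\alpha\) and integers \(0<m<n\), and consider the
  Furstenberg transformations
  \[h_{m,n}(x,y,z)=(x+\alpha,\ y+mx,\ z+ny)\]
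  of \(\T^3\). Phillips \cite{Phillips2} shows that \(h_{m,n}\) and
  \(h_{n,m}\) have isomorphic \(C^*\)-algebras. We will see in Section
  \ref{sct:tori} that these maps are non-Liouville, whatever the value of
  \(\alpha\), and are not flip conjugate. Their smooth crossed products
  are therefore not isomorphic.
\end{exm}

\begin{rmk}
  Theorem \ref{thm:schwartz} does not settle all of Phillips's problem.
  It omits the circle and, more seriously, the case where both maps are
  Liouville, where our calculation of \(\HH^1\) breaks down. We also do
  not know whether Theorem \ref{thm:cantor} holds in positive
  characteristic.
\end{rmk}

\subsection{Gradings from derivations}

Our strategy comes from work of Evans and Lekili \cite{EL} in contact
topology. They distinguish links of singularities using a grading on
symplectic cohomology which is not part of its definition. This grading
is the weight decomposition for an Euler derivation in a first Hochschild
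cohomology group \(\HH^1\). They calculate that group and find that the
Euler class spans a Cartan subalgebra, which makes the grading an
invariant up to scale.

A crossed product also has an Euler derivation, \(\eu(ft^n)=nft^n\), whose
kernel is the diagonal. We follow the same plan: we calculate \(\HH^1\)
(Section \ref{sct:hh}), locate the Euler class inside it, and read off
our invariant from the weight spaces (Section \ref{sct:gradings}). Two
steps need new arguments. First, Cartan subalgebras cannot single out the
Euler class, because for Cantor systems the Lie algebra we find is
abelian. We use a Fredholm index instead, and this also fixes the scale up
to sign. Second, the class determines the derivation only up to an inner
one, so we must show that an inner perturbation of \(\eu\) with integer
weights yields the same dynamical system.

The analytic ingredients have antecedents. Derivations of smooth
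noncommutative tori were decomposed in \cite{BEJ} and used as invariants
in \cite{ElliottLi}. Our index is the ``flow'' of a band matrix in the
sense of Kitaev \cite{Kitaev}. The second step can be viewed as a
non-unitary form of Takai duality \cite{Takai}.

\section{Hochschild cohomology of crossed products}\label{sct:hh}

\subsection{Conventions}

Unless we say otherwise, we work over \(\C\), and \(A=A(X)\) denotes the
crossed product in one of the following three settings.

\begin{center}
  \begin{tabular}{llll}
    \toprule
    Case & \(X\) & \(\OO(X)\) & Sums \\
    \midrule
    (C) & Cantor set & locally constant & finite\\
    (F) & closed manifold & smooth & finite\\
    (S) & closed manifold, \(h\) tempered & smooth & rapidly decreasing\\
    \bottomrule
  \end{tabular}
\end{center}

In case (S), derivations and isomorphisms are required to be continuous.
We write \(E(a)=a_0\) for the constant coefficient. In every case \(A\)
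lies in the Banach algebra \(\ell^1(X)\) of series with continuous
coefficients and \(\sum\|a_n\|_\infty<\infty\). Since \(h\) has no
periodic points, an element of \(\ell^1(X)\) which commutes with
\(\OO(X)\) is a function. If it also commutes with \(t\) then it is
constant.

Each \(x\in X\) gives a representation \(\pi_x\) of \(\ell^1(X)\) on
\(\ell^2(\Z)\), with
\[\pi_x(f)e_j=f(h^jx)e_j,\qquad\pi_x(t)e_j=e_{j+1}.\]
The common eigenvectors of \(\pi_x(\OO(X))\) are the multiples of the
\(e_j\), so only scalars commute with \(\pi_x(A)\). As \(\pi_x(A)\) is
closed under adjoints, it has no closed invariant subspace other than
\(0\) and \(\ell^2(\Z)\). The operator \(Ne_j=je_j\) satisfies
\([N,\pi_x(a)]=\pi_x(\eu(a))\) on its domain.

For \(f,f'\in\OO(X)\), write \(f\equiv f'\) if \(f-f'=g-g\circ h\) for some
\(g\in\OO(X)\). Summing along an orbit shows that distinct constants are
inequivalent. We have \(f\equiv f\circ h^n\), and in case (S) the
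corresponding \(g\) has \(C^r\)-norm bounded by \(\|f\|_{C^r}\) times a
polynomial in \(n\). We may therefore apply this relation term by term to
rapidly decreasing series. For example,
\begin{equation}\label{eq:trace}
  E(ab)=\sum_na_n\cdot(b_{-n}\circ h^{-n})\equiv
  \sum_nb_{-n}\cdot(a_n\circ h^n)=E(ba).
\end{equation}

\subsection{Calculating \(\HH^1\)}

Recall that \(\HH^1(A)\) is the Lie algebra of derivations modulo inner
derivations \(\ad u=[u,\cdot]\). There are two evident sources of
derivations.
\begin{itemize}
\item A function \(c\in\OO(X)\) gives a derivation \(\delta_c\) which kills
  \(\OO(X)\) and sends \(t\) to \(ct\). Explicitly,
  \(\delta_c(ft^n)=c^{(n)}ft^n\), where \(c^{(0)}=0\) and
  \[c^{(n)}=\sum_{i=0}^{n-1}c\circ h^{-i}\quad(n>0),\qquad
    c^{(n)}=-\sum_{i=n}^{-1}c\circ h^{-i}\quad(n<0).\]
  We have \(\eu=\delta_1\) and \(\ad g=\delta_{g-g\circ h^{-1}}\). In
  particular, \(\delta_c-\delta_{c'}\) is inner when \(c\equiv c'\).
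\item In cases (F) and (S), an \(h\)-invariant complex vector field
  \(\zeta\) acts on \(A\) coefficient by coefficient.
\end{itemize}
A Cantor minimal system is an {\em odometer} if every clopen set has a
finite orbit under \(h\).

\begin{thm}\label{thm:hh}
  In case (C), assume that \(h\) is not an odometer; in case (S), assume
  that \(h\) is non-Liouville. Then every derivation of \(A\) has the form
  \[\ad u+\delta_c+\zeta,\]
  where \(u\in A\), \(c\in\OO(X)\), and \(\zeta\) is an \(h\)-invariant
  complex vector field (zero in case (C)).
\end{thm}
\begin{proof}
  Let \(D\) be a derivation and write \(D(g)=\sum D_n(g)t^n\) for
  \(g\in\OO(X)\). Applying \(D\) to \(gg'=g'g\) gives
  \[D_n(g)\,(g'\circ h^{-n}-g')=D_n(g')\,(g\circ h^{-n}-g).\]
  If \(n\neq0\) then, near any point, some \(g'\circ h^{-n}-g'\) is
  nonzero. Hence there is a unique \(u_n\in\OO(X)\) such that
  \begin{equation}\label{eq:un}
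    D_n(g)=u_n\,(g\circ h^{-n}-g)\qquad\mbox{for all }g\in\OO(X).
  \end{equation}
  We claim that \(u=\sum_{n\neq0}u_nt^n\) belongs to \(A\).

  Case (C): Write \(D(t)=\sum b_nt^{n+1}\). Apply \(D\) to
  \(t(g\circ h)=gt\) and compare coefficients of \(t^{n+1}\). For
  \(n\neq0\) we get
  \[(b_n+u_n\circ h^{-1}-u_n)(g\circ h^{-n}-g)=0\qquad\mbox{for all }g,\]
  so \(u_n-u_n\circ h^{-1}=b_n\). For large \(|n|\) this vanishes, and
  \(u_n\) is constant by minimality. Now take \(g\) to be the indicator
  function of a clopen set with infinite orbit. Then
  \(g\circ h^{-n}\neq g\) for all \(n\neq0\), whereas \(D_n(g)=0\) for
  large \(|n|\). By \eqref{eq:un}, \(u_n=0\) for large \(|n|\).

  Case (F): Applying \eqref{eq:un} to the components of an embedding
  \(\iota\) gives \(u_nF_n=D_n(\iota)\). The right-hand side vanishes for
  large \(|n|\), and \(F_n\) is nowhere zero.

  Case (S): Now \(u_nF_n=D_n(\iota)\) is rapidly decreasing in every
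  \(C^r\)-norm. Since \(h\) is tempered and non-Liouville, Lemma
  \ref{lma:division} below applies to \(F_n\) with \(\Lambda\) polynomial
  in \(|n|\). It shows that \(u_n\) is rapidly decreasing too.

  This proves the claim. By \eqref{eq:un}, the derivation
  \(D'=D-\ad u\) preserves \(\OO(X)\). Its restriction \(\zeta\) is a
  vector field in cases (F) and (S). It is zero in case (C), where
  \(\OO(X)\) is spanned by idempotents. Put \(c=D'(t)t^{-1}\) and apply
  \(D'\) to \(tgt^{-1}=g\circ h^{-1}\):
  \[[c,g\circ h^{-1}]=\zeta(g\circ h^{-1})-\zeta(g)\circ h^{-1}.\]
  The left-hand side has zero constant coefficient and the right-hand
  side is a function, so both vanish. Thus \(c\in\OO(X)\) and \(\zeta\) is
  invariant. Finally, \(D'\) and \(\delta_c+\zeta\) agree on \(\OO(X)\) and
  \(t\), so they are equal.
\end{proof}

\subsection{Division of smooth functions}

It remains to prove the estimate used in case (S).

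\begin{lem}\label{lma:division}
  Fix a closed manifold \(X\) and integers \(r,M\). There is a \(K\) with
  the following property. If \(\Lambda\geq2\) and
  \(F\in C^\infty(X,\R^M)\) satisfies \(\|F\|_{C^{r+2}}\leq\Lambda\) and
  \(|F|+|dF|\geq\Lambda^{-1}\) everywhere, then
  \[\|a\|_{C^r}\leq\Lambda^K\|aF\|_{C^{r+1}}\qquad
    \mbox{for all }a\in C^\infty(X,\C).\]
\end{lem}
\begin{proof}
  Replacing \(\Lambda\) by a fixed power, we may assume it is large enough
  to absorb constants. We bound the derivatives of \(a\) at a point \(x\),
  working in one of finitely many charts. If \(|F(x)|\geq\Lambda^{-10}\),
  we simply differentiate \(a=(aF)\cdot F/|F|^2\).

  Otherwise, after reordering coordinates, some component \(f\) of \(F\)
  has \(|\partial_1f(x)|\geq\Lambda^{-2}\). Then
  \(|\partial_1f|\geq\Lambda^{-2}/2\) on the ball of radius
  \(\Lambda^{-4}\) about \(x\), so \(f\) vanishes somewhere on the
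  \(x_1\)-line through \(x\), within distance \(2\Lambda^{-8}\). Near
  this point \(\{f=0\}\) is a graph \(x_1=\psi(x')\), and the derivatives
  of \(\psi\) up to order \(r\) are bounded by powers of \(\Lambda\). Any
  function \(b\) which vanishes on the graph equals
  \((x_1-\psi)\tilde b\), where
  \[\tilde b(x_1,x')=\int_0^1\partial_1b\big(\psi+\sigma(x_1-\psi),x'\big)
    \,d\sigma.\]
  Hence \(a=\widetilde{af}/\tilde f\) near \(x\), with
  \(|\tilde f|\geq\Lambda^{-2}/2\). Differentiating this identity gives
  the bound.
\end{proof}

\section{Examples}

\subsection{Odometers}

Theorem \ref{thm:hh} excludes odometers, but these can be classified by
hand. Their crossed products are algebraic Bunce--Deddens algebras, for
which see also \cite{Zhang}.

\begin{lem}\label{lma:odometer}
  Two odometers with isomorphic crossed products are conjugate.
\end{lem}
\begin{proof}
  Let \(\mathcal N\) be the set of \(n\) for which \(X\) has a clopen
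  partition into \(n\) sets which \(h\) permutes cyclically. It is closed
  under taking divisors. An odometer is the inverse limit of these cyclic
  permutations, so \(\mathcal N\) determines it. Such a partition
  generates, together with \(t^{\pm1}\), a copy of
  \(M_n(\C[z^{\pm1}])\), and \(A\) is the directed union of these
  subalgebras. Now \(M_q(\C)\) embeds unitally in \(M_n(\C[z^{\pm1}])\) if
  and only if \(q\) divides \(n\). Therefore \(\mathcal N\) is the set of
  \(q\) for which \(M_q(\C)\) embeds unitally in \(A\).
\end{proof}

\subsection{Non-Liouville diffeomorphisms}\label{sct:tori}

Suppose that \(h\) has a smooth factor which is a Diophantine rotation of
the circle. Then the distance from \(x\) to \(h^nx\) is bounded below by a
negative power of \(|n|\), so \(h\) is non-Liouville. The derivative term
in Definition \ref{dfn:liouville} gives further examples which need no
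arithmetic hypothesis.

\begin{lem}
  An affine map \(h(x)=Bx+\beta\) of \(\T^d\), with \(B\neq I\) unipotent,
  is tempered and non-Liouville.
\end{lem}
\begin{proof}
  The entries of \(B^n\) are polynomials in \(n\), so \(h\) is tempered.
  Take \(\iota=(e^{2\pi ix_j})_j\) and write \(x'=h^{-n}x\). The \(j\)th
  component of \(F_n\) satisfies
  \[dF_{n,j}=2\pi i\left(e^{2\pi ix'_j}(dx'_j-dx_j)+F_{n,j}\,dx_j\right).\]
  For \(n\neq0\), the integer matrix \(B^{-n}-I\) is nonzero, so
  \(|dx'_j-dx_j|\geq1\) for some \(j\). For this \(j\) we have
  \(|dF_{n,j}|+2\pi|F_{n,j}|\geq2\pi\).
\end{proof}

This applies to the maps \(h_{m,n}\) of Example \ref{exm:furstenberg}. To
see that \(n\) is an invariant of flip conjugacy, let \(B\) be the action
of \(h_{m,n}^{\pm1}\) on \(H_1(\T^3;\Z)\). Then \(B-I\) maps
\(\ker(B-I)^2\) onto a subgroup of index \(n\) in \(\ker(B-I)\).

\section{Gradings}\label{sct:gradings}

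Let \((Y,h')\) be a second minimal system in the same setting as
\((X,h)\), and use an isomorphism to identify \(A(Y)\) with \(A=A(X)\). We
write \(s\), \(D\), \(E'\) and \(\pi'_y\) for the analogues of \(t\),
\(\eu\), \(E\) and \(\pi_x\) coming from \(Y\). The weight space of \(D\)
with weight \(n\) is \(\OO(Y)s^n\). These spaces span \(A\) in cases (C)
and (F), and span a dense subalgebra in case (S).

\subsection{The index of a unit}

\begin{lem}\label{lma:index}
  For every unit \(v\in A\) there is an integer \(m\) such that
  \[E\big((\delta_c+\ad u)(v)\,v^{-1}\big)\equiv mc\qquad
    \mbox{for all }c\in\OO(X),\ u\in A.\]
\end{lem}
\begin{proof}
  By \eqref{eq:trace}, we have \(E([u,v]v^{-1})\equiv0\), so we can take
  \(u=0\). Write \(v^{-1}=\sum r_nt^n\) and
  \(p_n=v_n\cdot(r_{-n}\circ h^{-n})\). Since
  \((c\circ h^{-i})p_n\equiv c\cdot(p_n\circ h^i)\), we get
  \[E(\delta_c(v)v^{-1})=\sum_nc^{(n)}p_n\equiv mc,\qquad
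    m:=\sum_{n>0}\sum_{i=0}^{n-1}p_n\circ h^i
    -\sum_{n<0}\sum_{i=n}^{-1}p_n\circ h^i.\]
  We must show that the continuous function \(m\) is a constant integer.
  Let \(V=\pi_x(v)\) and let \(P\) be the projection onto
  \(\ell^2(\Z_{\geq0})\). The matrix entries of \(V\) satisfy
  \(V_{ij}(V^{-1})_{ji}=p_{i-j}(h^ix)\), so
  \[m(x)=\tr\big(PV(1-P)V^{-1}P\big)-\tr\big(PV^{-1}(1-P)VP\big).\]
  Both operators are of trace class because the coefficients of \(v\) and
  \(v^{-1}\) decay rapidly. On \(\ell^2(\Z_{\geq0})\) they equal \(1-FG\)
  and \(1-GF\), where \(F=PVP\) and \(G=PV^{-1}P\). By Calder\'on's
  formula, \(-m(x)\) is the Fredholm index of \(F\). Replacing \(x\) by
  \(hx\) amounts to compressing \(V\) to \(\ell^2(\Z_{\geq1})\) instead,
  which does not change the index. Thus \(m\) is an invariant continuous
  function with integer values, and it is constant by minimality.
\end{proof}

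\subsection{Invariant vector fields}

Assume now the hypotheses of Theorem \ref{thm:hh} on \(X\), so that
\(D=\ad u+\delta_c+\zeta\). In case (S), assume also that \(\dim X\geq2\)
and that our isomorphism preserves the involution.

\begin{lem}\label{lma:novector}
  We can take \(\zeta=0\).
\end{lem}
\begin{proof}
  There is nothing to prove in case (C).

  Case (F): Let \(q_k(z)=\prod_{|j|\leq k}(z-j)\) and consider the
  operators \(L_k(g)=E(q_k(D)g)\) on \(C^\infty(X)\). Each \(L_k\) is the
  sum of \(\zeta^{2k+1}\) and finitely many terms
  \(g\mapsto(Lg)\circ h^n\), with \(L\) a differential operator of order
  at most \(2k\). In particular it is continuous. Every \(g\) is a finite
  sum of weight vectors for \(D\), so the closed subspaces \(\ker L_k\)
  cover \(C^\infty(X)\). By Baire's theorem, \(L_k=0\) for some \(k\).

  If \(\zeta(x)\neq0\), choose a smooth \(\psi\) with \(\psi(x)=0\) and
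  \((\zeta\psi)(x)\neq0\). Let \(g\) agree with \(\psi^{2k+1}\) near \(x\)
  and vanish near the finitely many other points \(h^nx\) which appear in
  \(L_k\). Then \((L_kg)(x)=(2k+1)!\,(\zeta\psi)(x)^{2k+1}\neq0\), a
  contradiction.

  Case (S): We have \(D(a)=-D(a^*)^*\). Averaging our decomposition with
  its image under this symmetry, we can assume that \(u=u^*\), that \(c\)
  is real, and that \(\zeta=-i\xi\) for a real vector field \(\xi\). Let
  \(\Phi_r\) be the flow of \(\xi\). Suppose that \(\xi\neq0\). Its zero
  set is closed and \(h\)-invariant, so it is empty.

  Pick \(y\in Y\) and let \(\rho=\pi'_y\). The operator \(H=N-\rho(u)\) is
  self-adjoint with compact resolvent. Each \(\rho(a)\) preserves its
  domain, and
  \begin{equation}\label{eq:H}
    [H,\rho(a)]=\rho\big(\delta_c(a)-i\xi(a)\big).
  \end{equation}
  It follows that \(e^{irH}\rho(g)e^{-irH}=\rho(g\circ\Phi_r)\) for
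  \(g\in C^\infty(X)\). Let \(v\) be a unit eigenvector of \(H\), with
  eigenvalue \(\lambda\), and define a \(\Phi\)-invariant probability
  measure \(\nu\) on \(X\) by \(\int g\,d\nu=\langle\rho(g)v,v\rangle\).
  The map \(g\mapsto\rho(g)v\) embeds \(L^2(\nu)\) isometrically in
  \(\ell^2(\Z)\) and intertwines \(\Phi_r\) with \(e^{ir(H-\lambda)}\).
  The generator of \(\Phi\) on \(L^2(\nu)\) therefore has compact
  resolvent.

  We first show that \(\nu\) can be taken to live on a closed orbit. The
  invariant functions in \(L^2(\nu)\) form a finite-dimensional space.
  After replacing \(v\) by the image of a suitable one, we can assume that
  \(\nu\) is ergodic. The eigenvalues of an ergodic flow form a subgroup
  of \(\R\). Here the subgroup is discrete and the eigenfunctions span
  \(L^2(\nu)\), so some \(\Phi_r\) with \(r>0\) acts trivially on
  \(L^2(\nu)\), and hence on the support of \(\nu\). Continuous invariant
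  functions separate the orbits of a circle action, so ergodicity implies
  that the support is a single closed orbit \(O\). Let \(l>0\) be its
  minimal period.

  The closed orbits \(h^nO\) all have period \(l\). They are pairwise
  disjoint: otherwise a finite union of them would be \(h\)-invariant, and
  hence equal to \(X\), contradicting \(\dim X\geq2\). Choose
  \(\lambda_n\in[0,2\pi/l)\) so that the integral of \(\lambda_n-c^{(n)}\)
  over one period of \(h^nO\) lies in \(2\pi\Z\). We can then find
  \(g_n\in C^\infty(X)\) such that
  \[|g_n|=1\quad\mbox{and}\quad-i\xi(g_n)+c^{(n)}g_n=\lambda_ng_n
    \qquad\mbox{on }h^nO.\]
  The spectral measure of \(\rho(t^n)v\) is supported on \(h^nO\), so the
  vectors \(\rho(g_nt^n)v\) are orthonormal. By \eqref{eq:H}, they are
  eigenvectors of \(H\) with eigenvalues \(\lambda+\lambda_n\). These are
  bounded, which contradicts compactness of the resolvent.
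\end{proof}

\subsection{Invariance of the Euler class}

\begin{prp}\label{prp:euler}
  Under the same assumptions, \(D=\pm\eu+\ad u\) for some \(u\in A\).
\end{prp}
\begin{proof}
  By Lemma \ref{lma:novector}, \(D\) is the sum of some \(\delta_c\) and an
  inner derivation. Since \(D(s)s^{-1}=1\), Lemma \ref{lma:index} gives an
  integer \(m\) with \(1\equiv mc\). In particular \(m\neq0\), and
  \(\eu-mD\) is inner.

  Now apply Lemma \ref{lma:index} to the system \(Y\) and the unit \(t\).
  From the point of view of \(Y\), the derivation \(mD\) is the one
  attached to the constant function \(m\). Since \(\eu(t)t^{-1}=1\), we get
  \(1\equiv m'm\) in \(\OO(Y)\) for some integer \(m'\). Hence \(m'm=1\).
\end{proof}

\subsection{Dynamics from weight spaces}

Replacing \(h'\) by its inverse and \(s\) by \(s^{-1}\) changes the sign
of \(D\). The next result therefore turns Proposition \ref{prp:euler} into
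a flip conjugacy. It needs none of the extra assumptions made in the last
two subsections.

\begin{prp}\label{prp:conjugacy}
  If \(D=\eu+\ad u\) with \(u\in A\), then there is a homeomorphism
  \(\kappa\colon X\to Y\) with \(\kappa\circ h=h'\circ\kappa\).
\end{prp}
\begin{proof}
  The idea is to implement \(D\) by a circle action in each representation
  \(\pi_x\). Its weight zero space will be a line, on which \(\OO(Y)\)
  acts by evaluation at \(\kappa(x)\).

  Step 1: The circle action. Let
  \(\gamma_\theta(a)=\sum e^{in\theta}a_nt^n\). The differential equation
  \(\dot w_\theta=iw_\theta\gamma_\theta(u)\), \(w_0=1\), has a unique
  solution in \(\ell^1(X)\), namely
  \begin{equation}\label{eq:dyson}
    w_\theta=\sum_{k\geq0}(i\theta)^k
    \int_{0\leq\sigma_1\leq\cdots\leq\sigma_k\leq1}
    \gamma_{\sigma_1\theta}(u)\cdots\gamma_{\sigma_k\theta}(u)\,d\sigma.
  \end{equation}
  It is invertible, is smooth in \(\theta\), and satisfies
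  \(w_{\theta+\eta}=w_\theta\gamma_\theta(w_\eta)\). For \(a\in A\), the
  derivative of \(w_\theta\gamma_\theta(a)w_\theta^{-1}\) is
  \(iw_\theta\gamma_\theta(Da)w_\theta^{-1}\). Hence
  \begin{equation}\label{eq:implement}
    w_\theta\gamma_\theta(a)w_\theta^{-1}=e^{in\theta}a\qquad
    \mbox{for }a\in\OO(Y)s^n.
  \end{equation}
  In particular, \(w_{2\pi}\) commutes with \(A\), so it is a nonzero
  constant. After subtracting a complex constant from \(u\) we have
  \(w_{2\pi}=1\), and then \(w_\theta\) is \(2\pi\)-periodic. Since
  \(e^{i\theta N}\) implements \(\gamma_\theta\), the operators
  \[U_x(\theta)=\pi_x(w_\theta)e^{i\theta N}\]
  form a strongly continuous representation of the circle on
  \(\ell^2(\Z)\).

  Step 2: The weight spaces are lines. Let
  \(P_x^j=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}U_x(\theta)\,d\theta\).
  These are bounded idempotents with pairwise products zero, and their
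  images span a dense subspace by Fej\'er's theorem. By
  \eqref{eq:implement}, they commute with \(\pi_x(\OO(Y))\), and
  \(\pi_x(s)P_x^j=P_x^{j+1}\pi_x(s)\). In particular \(P^0_x\neq0\). We
  have
  \begin{equation}\label{eq:fourier}
    P_x^0e_l=\pi_x(\hat w_l)e_l,\qquad
    \hat w_l:=\frac1{2\pi}\int_0^{2\pi}e^{il\theta}w_\theta\,d\theta.
  \end{equation}
  The norms of the \(\hat w_l\) are summable, so \(P_x^0\) is of trace
  class, and hence of finite rank.

  The commutative algebra \(\pi_x(\OO(Y))\) therefore has a common
  eigenvector \(v\) in the image of \(P^0_x\). Every character of
  \(\OO(Y)\) is evaluation at a point; call this point \(\kappa(x)\). Then
  \(\OO(Y)\) acts on \(\pi_x(s)^jv\) by evaluation at \(h'^j\kappa(x)\).
  The closed span of these vectors is invariant under \(\pi_x(A)\), so it
  is all of \(\ell^2(\Z)\). As \(P_x^0\) kills \(\pi_x(s)^jv\) for
  \(j\neq0\), its image is the line \(\C v\). Thus \(\kappa(x)\) is
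  well-defined, and for every \(a\in A\) we have
  \begin{equation}\label{eq:kappa}
    E'(a)(\kappa(x))=\tr\big(\pi_x(a)P_x^0\big)
    =\sum_{l\in\Z}E(a\hat w_l)(h^lx).
  \end{equation}
  The first equality can be checked on weight vectors for \(D\), and the
  second follows from \eqref{eq:fourier}.

  Step 3: \(\kappa\) is a conjugacy. Taking \(a=g\in\OO(Y)\) in
  \eqref{eq:kappa} expresses \(g\circ\kappa\) as a uniformly convergent
  series of continuous functions, so \(\kappa\) is continuous.

  Let \(V\) be the shift \(e_j\mapsto e_{j+1}\). Then
  \(V^{-1}\pi_x(a)V=\pi_{hx}(a)\) and \(V^{-1}NV=N+1\), so
  \(V^{-1}P_x^1V=P_{hx}^0\). The image of \(P_x^1\) is spanned by
  \(\pi_x(s)v\), which shows that \(\kappa(hx)=h'\kappa(x)\). By
  minimality, \(\kappa\) is surjective.

  Finally, take \(a=f\in\OO(X)\) in \eqref{eq:kappa}. We find that
  \(E'(f)(\kappa(x))=\int f\,d\mu_x\), where \(\mu_x\) is the complex
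  measure with an atom of mass \(E(\hat w_l)(h^lx)\) at each point
  \(h^lx\). Its total mass is \(1\). If \(\kappa(x)=\kappa(x')\) then
  \(\mu_x=\mu_{x'}\), because \(\OO(X)\) is uniformly dense in \(C(X)\).
  The two measures share an atom, so \(x'=h^jx\) for some \(j\). Then
  \(h'^j\) fixes \(\kappa(x)\), which forces \(j=0\). Thus \(\kappa\) is a
  continuous bijection of compact metric spaces.
\end{proof}

\begin{lem}\label{lma:smooth}
  In cases (F) and (S), \(\kappa\) is a diffeomorphism.
\end{lem}
\begin{proof}
  Set \(\omega(n)=e^{|n|}\) in case (F) and \(\omega(n)=1+|n|\) in case
  (S). For each \(r\) there are constants \(C,q\) such that
  \begin{equation}\label{eq:growth}
    \|f\circ h^n\|_{C^r}\leq C\omega(n)^q\|f\|_{C^r}.
  \end{equation}
  This follows from the chain rule in case (F) and is the definition of
  temperedness in case (S). Let \(\hat A(X)\) be the Fr\'echet algebra of
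  series for which all the norms
  \(\|a\|_{p,r}=\sum_n\omega(n)^p\|a_n\|_{C^r}\) are finite.

  When we differentiate a product of \(k\) functions \(r\) times, each of
  the \(k^r\) resulting terms has at most \(r\) differentiated factors.
  Using \eqref{eq:growth} on those factors, and the inequality
  \(\omega(n+n')\leq\omega(n)\omega(n')\), we get
  \[\|a_1\cdots a_k\|_{p,r}\leq C'k^r\prod_{i=1}^k\|a_i\|_{p+rq,r}
    \qquad\mbox{for }a_1,\ldots,a_k\in\hat A(X),\]
  with \(C'\) independent of \(k\). The simplex in \eqref{eq:dyson} has
  volume \(1/k!\), so that series converges in \(\hat A(X)\). In case (S)
  its sum is a smooth periodic function of \(\theta\). In case (F), where
  \(u\) is a finite sum, it is an entire periodic function. Integrating by
  parts in the first case and shifting the contour in the second, we see
  that \(\|\hat w_l\|_{p,r}\) decays faster than any power of
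  \(\omega(l)\). By \eqref{eq:growth}, the series \eqref{eq:kappa} for
  \(g\circ\kappa\) converges in \(C^\infty(X)\). Hence \(\kappa\) is smooth.

  Exchanging the roles of \(X\) and \(Y\) gives a smooth conjugacy
  \(\kappa'\colon Y\to X\). We claim that \(\kappa'\kappa\) is a power of
  \(h\), which will finish the proof. Fix \(x\), put \(y=\kappa(x)\), and
  let \(v\) be as in Step 2 above. The same step for \(Y\) gives a nonzero
  vector \(v'=\sum v'_je_j\) on which \(\pi'_y(\OO(X))\) acts by evaluation
  at \(\kappa'(y)\). By \eqref{eq:fourier}, we can take
  \(v'=\pi'_y(b)e_l\) with \(b\in\hat A(Y)\), so \(v'_j\) decays faster
  than any power of \(\omega(j)\).

  On the other hand, \(\|\pi_x(s)^j\|\) is bounded by a constant times a
  power of \(\omega(j)\). This is clear in case (F), and follows from
  continuity of our isomorphism in case (S). The formula
  \(Je_j=\pi_x(s)^jv\) therefore defines a continuous map from the space
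  of vectors with this decay to \(\ell^2(\Z)\). It intertwines \(\pi'_y\)
  with \(\pi_x\), as one checks on \(\OO(Y)\) and \(s^{\pm1}\). It is
  injective because \(P_x^jJv'=v'_j\pi_x(s)^jv\). So \(Jv'\) is a nonzero
  vector on which \(\pi_x(\OO(X))\) acts by evaluation at
  \(\kappa'\kappa(x)\). It follows that \(\kappa'\kappa(x)=h^jx\) for some
  \(j\). Since \(\kappa'\kappa\) commutes with \(h\), minimality gives
  \(\kappa'\kappa=h^j\).
\end{proof}

\subsection{Proof of Theorems \ref{thm:finite} and \ref{thm:schwartz}}

A smooth flip conjugacy induces an isomorphism of crossed products, sending
\(t\) to \(s^{\pm1}\). Conversely, suppose we are given an isomorphism. By
Proposition \ref{prp:euler}, after replacing \(h'\) by its inverse if
necessary, we have \(D=\eu+\ad u\). Proposition \ref{prp:conjugacy} and
Lemma \ref{lma:smooth} then give a smooth conjugacy. \qed

\subsection{Proof of Theorem \ref{thm:cantor}}

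\subsubsection{Isomorphisms}

Again, one direction is clear. Suppose that the rings \(A_\kk(X)\) and
\(A_\kk(Y)\) are isomorphic. Both have centre \(\kk\). After composing with
an automorphism of \(\kk\), applied to the values of functions, we may
assume that the isomorphism is \(\kk\)-linear. Both algebras are defined
over \(\mathbb Q\) and have countable dimension, so the isomorphism and its
inverse are defined over a countable subfield of \(\kk\). Embedding that
subfield in \(\C\) and extending scalars, we reduce to case (C).

If both systems are odometers, we apply Lemma \ref{lma:odometer}.
Otherwise we may assume that \(X\) is not an odometer, and Propositions
\ref{prp:euler} and \ref{prp:conjugacy} give a flip conjugacy. This proves
part (a).

\subsubsection{Morita equivalences}

We reduce part (b) to part (a) using the following lemma.

\begin{lem}\label{lma:idempotent}
  Every idempotent \(e\in A_\kk(X)\) is conjugate to the indicator function
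  of a clopen set.
\end{lem}
\begin{proof}
  Choose \(R\geq1\) with \(e_n=0\) for \(|n|>R\). For \(x\in X\), the
  formulas defining \(\pi_x\) let \(e\) act on the space \(V\) of finitely
  supported functions \(\Z\to\kk\). Write \(V_I\) for the subspace
  supported in \(I\subset\Z\), and put \(W=V_{[-2R,2R)}\). We first cut
  \(e\) into two pieces by a conjugation supported on \(W\).

  Let \(f\) be either \(e\) or \(1-e\), and set \(V_f^+=fV\cap V_{\geq0}\)
  and \(V_f^-=fV\cap V_{<0}\). These contain \(fV_{\geq R}\) and
  \(fV_{<-R}\) respectively. We can therefore choose a subspace
  \(C_f\subset fV_{[-R,R)}\subset W\) with
  \[fV=V_f^+\oplus V_f^-\oplus C_f.\]
  Let \(Q\) be the projection of \(V\) onto \(V_e^+\oplus V_{1-e}^+\) along
  the other four summands. It commutes with \(e\), is the identity on
  \(V_{\geq R}\), and vanishes on \(V_{<-R}\). It also preserves \(W\): if
  a vector in \(fV\) lies in \(W\) then so does its \(C_f\)-component, and
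  hence so do the other two. Choose \(g_x\in GL(W)\) which conjugates
  \(Q|_W\) to the coordinate projection onto a final segment of the basis,
  and extend \(g_x\) by the identity. Then \(g_xeg_x^{-1}\) commutes with
  the coordinate projection onto \(V_{\geq j(x)}\), for some
  \(|j(x)|\leq2R\). The construction uses only finitely many matrix entries
  of \(e\) near the origin, so \(g_x\) and \(j(x)\) can be chosen to be
  locally constant in \(x\).

  Pick a nonempty clopen set \(Z\) whose return times all exceed \(10R\).
  Applying \(g_x\) around each visit \(x\) of an orbit to \(Z\) defines a
  unit \(g\in A_\kk(X)\), because these windows are disjoint. On every
  orbit, \(geg^{-1}\) is block diagonal, with a new block starting at each
  visit to the clopen set \(\{h^{j(x)}x:x\in Z\}\). By minimality the
  blocks have bounded size, and each depends in a locally constant way on
  its starting point. Diagonalising the finitely many matrices which occur
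  gives a further conjugation, after which \(e\) is an idempotent function.
\end{proof}

We use two standard facts. If \(U\subset X\) is a nonempty clopen set, then
\(1_U\) is a full idempotent and \(1_UA_\kk(X)1_U\) is the crossed product
of the first return map on \(U\). Its generating unit is
\(\sum_nt^n1_{U_n}\), where \(U_n\) is the set of points with return time
\(n\). Similarly, \(M_n(A_\kk(X))\) is the crossed product of the tower
\(X^{(n)}\) of constant height \(n\) over \(X\).

The first fact shows that Kakutani equivalent systems have Morita
equivalent crossed products. Conversely, a Morita equivalence gives a
ring isomorphism
\[A_\kk(Y)\cong eM_n(A_\kk(X))e\cong eA_\kk(X^{(n)})e\]
for some \(n\) and some nonzero idempotent \(e\). By Lemma
\ref{lma:idempotent}, we can take \(e=1_U\) for a clopen set
\(U\subset X^{(n)}\). By part (a), \(h'\) or its inverse is conjugate to the
first return map on \(U\). Since \(h\) is the first return map on the base
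of \(X^{(n)}\), this proves part (b). \qed

\end{document}
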